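# A short proof that the Airy wanderer line ensembles are extremal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimitrov proved that the Airy wanderer line ensembles are extreme points of the set of Brownian Gibbs measures. We give a short proof for the same range of parameters. It rests on a general criterion: a Brownian Gibbs measure is extreme if its deep curves are rigid at each fixed time and its increments fluctuate at most diffusively. The proof needs no Schur processes, no steepest descent and no knowledge of the asymptotic slopes. We also give short proofs of Dimitrov's other two main theorems, on monotone couplings and on slopes.

## 1. Introduction

### Setting

Let $\Omega$ be the set of sequences $L=(L_1>L_2>\cdots)$ of continuous functions on $\mathbb R$. All Brownian bridges have variance $2$. A *box* and its *boundary* are the sets

$$\Lambda=\{1,\dots,k\}\times(s,t),\qquad \partial\Lambda=\big(\{1,\dots,k\}\times\{s,t\}\big)\cup\big(\{k+1\}\times[s,t]\big).$$

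To *resample* $L$ in $\Lambda$ is to replace $L_1,\dots,L_k$ on $(s,t)$ by independent Brownian bridges with the same endpoints, conditioned to avoid each other and the floor $L_{k+1}$. A law on $\Omega$ is *Gibbs* if, for every box, resampling gives the conditional law of $L$ given its values outside the box. We write $L\preceq L'$ if the two laws can be coupled so that $L\le L'$ everywhere.

Let $a=(a_i)_{i\ge1}$ and $b=(b_i)_{i\ge1}$ be nonnegative, nonincreasing, summable sequences. Put

$$\Phi(z)=\prod_{i\ge1}\frac{1+b_iz}{1-a_iz}.$$

The *Airy wanderer line ensemble* $L^{a,b}$, constructed in [D1], is the Gibbs ensemble whose points $(t,L_i(t))$, for $t$ in any finite set, are determinantal with the Borodin–Péché kernel [BP]

$$K(s,x;t,y)=-\mathbf 1_{s<t}\frac{e^{-\frac{(x-y)^2}{4(t-s)}}}{\sqrt{4\pi(t-s)}}+\frac1{(2\pi \mathrm i)^2}\int_{\Gamma_v^+}\!dz\int_{\Gamma_u^-}\!dw\,\frac{e^{z^3/3-sz^2-xz}}{e^{w^3/3-tw^2-yw}}\,\frac{\Phi(z)}{\Phi(w)}\,\frac1{z-w}.\tag{1}$$

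Here $-1/b_1<u<v<1/a_1$ are arbitrary, with $1/0=\infty$. The contours $\Gamma_v^+=v+e^{\pm \mathrm i\pi/4}\mathbb R_+$ and $\Gamma_u^-=u+e^{\pm3\mathrm i\pi/4}\mathbb R_+$ are oriented upwards.

In the notation of [D2], these parameters form the set $\mathcal P_{\rm pos}$, and $L^{a,b}(t)=\mathcal A^{a,b,c}(t)-t^2=\sqrt2\,\mathcal L^{a,b,c}(t)$. Formula (1) is the kernel of [D2] in these coordinates, with the conjugation factor $e^{sx+2s^3/3-ty-2t^3/3}$ removed.

### The results

Our main aim is the following theorem.

**Theorem 1** (extremality; [D2, Theorem 1.19]). *For all $a,b$, the law of $L^{a,b}$ is an extreme point of the set of Gibbs laws.*

We also reprove the other two main theorems of [D2].

**Theorem 2** (couplings; [D2, Theorem 1.13]). *Let $p,q\ge0$ be integers with $a_{i+p}\le\tilde a_i$ and $b_{i+q}\le\tilde b_i$ for all $i$. Put $r=\max(p,q)$. Then $(L^{a,b}_{k+r})_{k\ge1}\preceq L^{\tilde a,\tilde b}$.*

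**Theorem 3** (slopes; [D2, Theorem 1.15]). *If $a_k>0$, then $L_k^{a,b}(t)/t\to-2/a_k$ in probability as $t\to\infty$. If $a_k=0$, then $\{L^{a,b}_k(t)+t^2\}_{t\ge0}$ is tight. The same holds for $L_k^{a,b}(-t)$, with $b_k$ in place of $a_k$.*

The tightness assertion is misprinted in the statement in [D2]. The form above is the one proved there and restated in [CDDF].

### Previous work

For the Airy line ensemble ($a=b=0$), Corwin and Sun [CS] proved extremality within the stationary class. Full extremality in that case follows from the characterization theorem of Aggarwal and Huang [AH]. Theorem 3 was refined to functional limit theorems in [CDDF], which builds on [D2].

The only proof of Theorem 1 that I know is Dimitrov's. It has three stages.

1. Theorem 2 is obtained by coupling Borodin's dynamics on Schur processes and taking a scaling limit.
2. Theorem 3 is obtained by steepest descent for first and second factorial moments, which involve contour integrals in up to four variables.
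3. Each Gibbs component is compared with a truncated, perturbed, Brownian-rescaled and shifted ensemble. This uses Theorems 2 and 3, and quantitative rigidity of the Airy line ensemble on growing time intervals.

### What is new

Theorems 1–3 are Dimitrov's. The contribution here is their proofs and the following criterion.

**Theorem 4.** *Let $L,L'$ be independent samples from a Gibbs law $\mu$, and put $D=L-L'$. Suppose that*

1. *$\mathbb E|D_k(t)-D_k(s)|^4\le C|t-s|^2$ for some constant $C$ and all $k,s,t$;*
2. *for each fixed $t$, $D_k(t)\to0$ almost surely as $k\to\infty$.*

*Then $\mu$ is extreme.*

The idea is as follows. On the boundary of a large box, the two copies differ by at most $\varepsilon(1+|t|)$. Resampling preserves affine bounds, but this bound has a kink at $0$. So we freeze both copies at time $0$ and resample the two sides separately. For this the copies must be nearly ordered at time $0$. Rigidity gives that event positive probability, which turns out to be enough.

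The criterion makes stage 2 unnecessary for extremality, and it replaces the comparison construction of stage 3. Stage 1 becomes a few lines once Brownian bridges are used in place of Schur processes.

Two ideas are taken from [D2]: squeezing a finite-parameter ensemble between Airy line ensembles, and approximating general parameters from below. The use of log-concavity to bound increments uniformly in the curve index is due to Wu [W]. The reverse martingale approach to extremality is classical [G]. No result of [D2] is assumed.

## 2. Quoted results

Apart from the existence of $L^{a,b}$ and textbook probability, we use four facts. As usual, nonintersecting bridges with coinciding endpoints are defined as weak limits of those with distinct endpoints.

**(F1) Monotonicity** [CH, Lemmas 2.6 and 2.7]. Nonintersecting Brownian bridges above a floor are increasing, for the order $\preceq$, in their endpoints and in the floor. The floor may be $-\infty$. By reflection, the same holds with a ceiling instead of a floor.

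**(F2) Bridges with wanderers** [AFM, Theorem 1.2], [CH, Proposition 3.12]. Call $(a,b)$ *generic of size $m$* if each sequence has exactly $m<\infty$ nonzero terms, and these are strictly decreasing. For large $n$ put $T=n^{1/3}$. Let $X_1,\dots,X_{n+m}$ be nonintersecting bridges on $[-T,T]$ with

$$X_i(-T)=-2T/b_i,\quad X_i(T)=-2T/a_i\quad(i\le m),\qquad X_i(\pm T)=-2T^2\quad(i>m).$$

Then $X\to L^{a,b}$ in finite-dimensional distributions as $n\to\infty$.

In the notation of [AFM], $X_i(t)=\sqrt2\,n^{1/6}(x_i(t/T)-\sqrt{2n})$, and their parameters $\tilde a_i,\tilde b_i$ are our $-1/b_i,\,1/a_i$. The appendix checks the passage from their unlabelled points to labelled curves.

**(F3) The Brascamp–Lieb moment inequality** [BL, Theorem 5.1]. Conditioning a Gaussian vector on a convex set of positive probability does not increase the fourth central moment of any linear functional.

**(F4) The Airy point process.** The law of $(L_k^{0,0}(t)+t^2)_{k\ge1}$ does not depend on $t$. With $\gamma_k=(3\pi k/2)^{2/3}$, for each fixed $t$,

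$$L^{0,0}_k(t)+t^2+\gamma_k\to0\quad\text{almost surely as }k\to\infty.$$

This limit is the single-time, qualitative case of [DV, Theorem 1.6].

The proof in [D2] also uses (F1) and a stronger form of (F4). Fact (F2) takes the place of the scaling limit of Schur processes used there.

## 3. Proof of the criterion

A *test function* is a function

$$F(L)=f\big(L_{i_1}(t_1),\dots,L_{i_d}(t_d)\big),$$

where $f$ is bounded, nondecreasing in each variable, and $1$-Lipschitz for the supremum norm. The expectations of test functions determine a law on $\Omega$.

Let $\Lambda_n=\{1,\dots,n\}\times(-n,n)$, with $n$ so large that $\Lambda_n$ contains all the points $(i_j,t_j)$. For every $L\in\Omega$, let $F_n(L)$ be the mean of $F$ after resampling $L$ in $\Lambda_n$. It depends only on the values of $L$ on $\partial\Lambda_n$. By (F1), for every constant $\eta\ge0$,

$$L\le L'+\eta\ \text{ on }\partial\Lambda_n\quad\Longrightarrow\quad F_n(L)\le F_n(L')+\eta.\tag{2}$$

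Put $F_\infty=\limsup_nF_n$. This function is nondecreasing on $\Omega$, and it is determined by the values of $L$ outside any given box. Under any Gibbs law $\nu$, the sequence $F_n$ is a bounded reverse martingale. Hence

$$F_n\to F_\infty\quad\nu\text{-a.s.},\qquad \nu(F_\infty)=\nu(F).\tag{3}$$

Call a Gibbs law $\mu$ *pure* if $F_\infty$ is $\mu$-a.s. constant for every test function $F$. By (3), the constant is $\mu(F)$.

A pure law is extreme. Indeed, suppose $\mu=\alpha\mu_1+(1-\alpha)\mu_2$ with $\mu_1,\mu_2$ Gibbs and $0<\alpha<1$. Then $\mu_j\ll\mu$, so $\mu_j(F)=\mu_j(F_\infty)=\mu(F)$ for all $F$.

**Proof of Theorem 4.** We prove that $\mu$ is pure. Suppose it is not. Then for some test function $F$ and some $\eta>0$, the event

$$A=\{F_\infty(L)>F_\infty(L')+\eta\}$$

has positive probability.

*Step 1: ordering at time $0$.* We claim that

$$B=A\cap\{D_i(0)\le\eta\text{ for all }i\}$$

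has positive probability. By hypothesis 2, there is a $j$ such that $A\cap\{D_i(0)\le\eta\text{ for all }i>j\}$ has positive probability. This event is determined by $L$ and by the values of $L'$ outside $\{1,\dots,j\}\times(-1,1)$.

Given these data, the event $L'_j(0)>L_1(0)$ has positive probability, by the Gibbs property and the full support of Brownian bridge. On that event $D_i(0)<0$ for all $i\le j$. This proves the claim.

*Step 2: the boundary of a large box.* By hypothesis 1 and Kolmogorov's continuity theorem, the processes $D_k-D_k(0)$ are tight in $C(\mathbb R)$, and

$$\mathbb E\sup_{|t|\le R}|D_k(t)-D_k(0)|^4\le C'R^2\qquad\text{for all }k,R.$$

Tightness and hypothesis 2 give $D_k\to0$ locally uniformly, in probability. Markov's inequality, summed over the dyadic scales above $R$, gives

$$\mathbb P\big(|D_k(t)-D_k(0)|>\delta|t|\text{ for some }|t|\ge R\big)\le C''\delta^{-4}R^{-2},$$

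uniformly in $k$. Consequently, in probability,

$$\sup_{t\in\mathbb R}\frac{|D_k(t)|}{1+|t|}\to0\quad(k\to\infty),\qquad\quad \frac{D_i(t)}{t}\to0\quad(|t|\to\infty,\ i\text{ fixed}).$$

Fix $n$ and $0<\varepsilon<\eta$. Choose first $k\ge n$ and then $T\ge n$ so that the event

$$H=\{D_{k+1}(t)\le\varepsilon(1+|t|)\text{ for all }t\}\cap\{D_i(\pm T)\le\varepsilon T\text{ for all }i\le k\}$$

has probability at least $1-\varepsilon$.

*Step 3: resampling the two sides.* Let $\mathcal H$ be generated by the values of $L$ and $L'$ outside the two boxes

$$\{1,\dots,k\}\times(-T,0)\qquad\text{and}\qquad\{1,\dots,k\}\times(0,T).$$

Both $B$ and $H$ belong to $\mathcal H$. Given $\mathcal H$, the law of each copy is obtained by resampling the two boxes independently.

On $B\cap H$, we have $L\le L'+\eta+\varepsilon|t|$ on the boundary of both boxes. The function $\eta+\varepsilon|t|$ is affine on each box, and adding an affine function commutes with resampling. So by (F1), the conditional laws of $L$ and $L'$ can be coupled so that this inequality holds on all of $\{1,\dots,k+1\}\times[-T,T]$. This set contains $\partial\Lambda_n$, so (2) gives

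$$\mathbb E[F_n(L)-F_n(L')\mid\mathcal H]\le\eta+\varepsilon n\qquad\text{on }B\cap H.$$

Therefore

$$\mathbb E\big[(F_n(L)-F_n(L'))\mathbf 1_B\big]\le(\eta+\varepsilon n)\,\mathbb P(B)+2\varepsilon\|F\|_\infty.$$

The event $B$ depends on neither $\varepsilon$ nor $n$. Let $\varepsilon\to0$ and then $n\to\infty$. By (3),

$$\mathbb E\big[(F_\infty(L)-F_\infty(L')-\eta)\mathbf 1_B\big]\le0.$$

But the integrand is strictly positive on $B$, and $\mathbb P(B)>0$. This is a contradiction. ∎

## 4. Passing from bridges to the wanderer ensembles

Let $N(t,x)=\#\{i:L_i^{a,b}(t)>x\}$. Integrating $K(t,y;t,y)$ over $y>x$ gives

$$\mathbb EN(t,x)=\frac1{(2\pi \mathrm i)^2}\int_{\Gamma_v^+}\!dz\int_{\Gamma_u^-}\!dw\;\frac{e^{(z^3-w^3)/3-t(z^2-w^2)-x(z-w)}}{(z-w)^2}\,\frac{\Phi(z)}{\Phi(w)}.\tag{4}$$

Fubini's theorem applies because $\operatorname{Re}(z-w)\ge v-u>0$, the cubic factor decays like $e^{-c(|z|^3+|w|^3)}$, and $\Phi(z)/\Phi(w)$ grows at most exponentially on the contours.

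We need one explicit form of the last bound. If $u=0$ and $va_1\le1/2$, then $|1-a_iz|\ge1/3$ and $|1+b_iw|\ge1/3$ on the contours. Thus $|1-a_iz|^{-1}\le1+3a_i|z|$ and $|1+b_iw|^{-1}\le1+3b_i|w|$, and so

$$|\Phi(z)/\Phi(w)|\le e^{3S(|z|+|w|)},\qquad S=\sum_i(a_i+b_i).\tag{5}$$

The next lemma is the finite-dimensional part of [D2, Proposition 1.12], with the same routine proof.

**Lemma 5.** *If $(a^n,b^n)\to(a,b)$ in $\ell^1$, then $L^{a^n,b^n}\to L^{a,b}$ in finite-dimensional distributions.*

*Proof.* Take $u=0$ and $v>0$ with $va_1^n\le1/2$ for all $n$. By (5) and dominated convergence, the kernels (1) converge locally uniformly in $x,y$, for fixed $s,t$.

The joint generating function of the numbers of points in finitely many bounded intervals, at given times, is a Fredholm series. It converges term by term, and Hadamard's inequality dominates it. So these counts converge jointly in law.

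By (4) and (5), $\mathbb EN(t,x)\le C_te^{-vx}$ for $x\ge0$, uniformly in $n$. Hence any finite family of the counts $N(t,x)$ also converges in law. Finally, $\{L_k(t)>x\}=\{N(t,x)\ge k\}$. ∎

The relation $\preceq$ passes to finite-dimensional limits with continuous paths. To see this, restrict the ordered couplings to rational times, take a subsequential limit, and extend by continuity.

**Proof of Theorem 2.** The sequences are nonincreasing, so $a_{i+r}\le\tilde a_i$ and $b_{i+r}\le\tilde b_i$.

Suppose first that $(a,b)$ and $(\tilde a,\tilde b)$ are generic, of sizes $m+r$ and $m$. Let $X,\tilde X$ be their bridge systems in (F2), with the same $n$. The endpoints of $X_{i+r}$ are at most those of $\tilde X_i$. Given its top $r$ curves, the rest of $X$ is a system of nonintersecting bridges below a ceiling. Removing the ceiling and raising the endpoints gives $(X_{i+r})_i\preceq\tilde X$, by (F1). Now let $n\to\infty$.

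In general, replace $a_i$ by $(a_i+2^{-i}/m)\mathbf 1_{i\le m+r}$ and $\tilde a_i$ by $(\tilde a_i+2^{-i}/m)\mathbf 1_{i\le m}$. Do the same for $b$ and $\tilde b$. The new parameters are generic and still satisfy the inequalities with shift $r$. Let $m\to\infty$ and apply Lemma 5. ∎

**Lemma 6.** *Every $L^{a,b}$ satisfies hypothesis 1 of Theorem 4, with $C=48$.*

*Proof.* Take two independent copies of a finite system of free bridges with distinct, ordered, deterministic endpoints. Let $D$ be their difference. Then $D_k(t)-D_k(s)$ is a centered Gaussian of variance at most $4|t-s|$. Its fourth moment is at most $48|t-s|^2$.

Condition both copies to be ordered at finitely many times. This is a convex condition, and $D_k(t)-D_k(s)$ stays centered by symmetry. By (F3), the bound persists. Let these times increase to a dense set. Dominated convergence gives the bound for nonintersecting bridges.

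By Fatou's lemma, the bound survives weak limits. So it holds for coinciding endpoints, then for generic $(a,b)$ by (F2), and then for all $(a,b)$ by Lemma 5. ∎

## 5. Proof of Theorem 1

Suppose first that $a_i=b_i=0$ for $i>m$. Theorem 2 gives

$$L^{0,0}\preceq L^{a,b}\qquad\text{and}\qquad(L^{a,b}_{k+m})_{k\ge1}\preceq L^{0,0}.$$

Fix $t$. By (F4), the first coupling shows that $\liminf_k(L^{a,b}_k(t)+t^2+\gamma_k)\ge0$ almost surely. Since $\gamma_{k+m}-\gamma_k\to0$, the second shows that the $\limsup$ is at most $0$. This gives hypothesis 2 of Theorem 4, and Lemma 6 gives hypothesis 1. By Section 3, the law of $L^{a,b}$ is pure.

Now let $(a,b)$ be arbitrary, and let $L=L^{a,b}$ have law $\mu$. Let $L^{(m)}$, with law $\mu_m$, be the ensemble obtained by setting $a_i=b_i=0$ for $i>m$. By Theorem 2, we can couple so that $L^{(m)}\le L$. For a test function $F$, the monotonicity of $F_\infty$ and the purity of $\mu_m$ give

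$$F_\infty(L)\ge F_\infty(L^{(m)})=\mu_m(F)\quad\text{almost surely.}$$

By Lemma 5, $\mu_m(F)\to\mu(F)$. Hence $F_\infty\ge\mu(F)$ holds $\mu$-almost surely. Since $\mu(F_\infty)=\mu(F)$, equality holds almost surely. So $\mu$ is pure, and therefore extreme. ∎

## 6. Proof of Theorem 3

This section is not needed for extremality. Reversing time in (F2) swaps $a$ and $b$. By Lemma 5, $L^{a,b}(-\,\cdot)$ therefore has the law of $L^{b,a}$ for all parameters. So it suffices to treat $t\ge0$.

**Lower bounds.** We have $L^{0,0}\preceq L^{a,b}$. By (F4), $L^{a,b}_k(t)+t^2$ is therefore tight from below.

Now let $a_k>0$, and take $(a,b)$ generic at first. In (F2), condition on $X(0)$ and on $X_{k+1}$, and consider the top $k$ curves on $[0,T]$. Remove their floor, lower all their starting points to $X_k(0)$, and lower all their final points to $-2T/a_k$.

The result is an affine function plus $k$ nonintersecting bridges from $0$ to $0$. At time $t$, the lowest of these bridges has the law of $\sqrt{t(1-t/T)}\,\xi_k$. Here $\xi_k$ is a fixed multiple of the least eigenvalue of a $k\times k$ GUE matrix. By (F1),

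$$X_k(t)-(1-t/T)X_k(0)+2t/a_k\ \succeq\ \sqrt{t(1-t/T)}\,\xi_k.$$

Using (F2) and then Lemma 5, we obtain

$$L_k^{a,b}(t)-L_k^{a,b}(0)+2t/a_k\succeq\sqrt t\,\xi_k$$

whenever $a_k>0$. This gives the required lower bound on $L_k^{a,b}(t)/t$.

**Upper bounds.** By Theorem 2, $L_k^{a,b}$ is dominated by the top curve of the ensemble with parameters $(a_k,a_{k+1},\dots)$ and $(b_k,b_{k+1},\dots)$. So we may assume $k=1$. We use $\mathbb P(L_1^{a,b}(t)>x)\le\mathbb EN(t,x)$.

If $a_1>0$, take $0<u<v<1/a_1$ and $x=-2ut$ in (4). The only factor depending on $t$ is $e^{-t(z-u)^2+t(w-u)^2}$. On the contours, $\operatorname{Re}(w-u)^2=0$ and $\operatorname{Re}(z-u)^2\ge(v-u)^2$. Hence

$$\mathbb P\big(L^{a,b}_1(t)>-2ut\big)\le Ce^{-t(v-u)^2}\to0.$$

This suffices, since $u$ can be arbitrarily close to $1/a_1$.

If $a_1=0$, take $u=t$, $v=t+1$ and $x=h-t^2$ in (4), and translate both variables by $t$. The contours become $\Gamma_1^+$ and $\Gamma_0^-$, and the exponent becomes $(z^3-w^3)/3-h(z-w)$. Each $b_i$ is replaced by $b_i/(1+b_it)\le b_i$. By (5),

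$$\mathbb P\big(L_1^{a,b}(t)+t^2>h\big)\le Ce^{-h}$$

for all $t,h\ge0$, with $C$ independent of both. ∎

## Appendix: labels in (F2)

The limit (F2) is how the finite-parameter ensembles are constructed in [CH]. The underlying asymptotics in [AFM] are local in space: they give convergence of the kernels, and so of the unlabelled point processes, on compact sets. As in Lemma 5, labelled convergence follows once $X_1(t)$ is tight for each $t$. For completeness, here is a direct check by induction on $m$. The case $m=0$ is the Tracy–Widom limit.

The variable $X_1(t)$ is tight from below, by convergence of the point processes. Its law is log-concave, by Prékopa's theorem. A log-concave law that gives mass $c$ to $[-R,R]$ has standard deviation at most $2R/c$. So if $X_1(t)$ is not tight, it tends to $+\infty$ in probability along a subsequence.

Let $(a',b')$ be $(a,b)$ with the first terms deleted. By (F1), $(X_2,X_3,\dots)$ is dominated by the bridge system for $(a',b')$. The induction hypothesis would then give

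$$\mathbb EN^{a,b}(t,x)\le\mathbb EN^{a',b'}(t,x)\qquad\text{for all }x.$$

In (4), move the contours just past $z=1/a_1$ and $w=-1/b_1$, and let $x\to\infty$. On the left these points are simple poles, so the left side is asymptotic to a nonzero multiple of $e^{-(1/a_1+1/b_1)x}$. On the right no pole is crossed, so the right side is of smaller order. Both sides are nonnegative, so this is a contradiction.
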